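\documentclass{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lin}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ock}{\omega_1^{\mathrm{ck}}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\rt}{\langle\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DgSp}{DgSp}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

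\title[Degree spectra and computably categorical extensions]{Degree spectra of
relations and computably categorical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that the degree spectra of invariant computable relations on
  computable structures are exactly the countable $\Sigma^1_1$ sets of Turing
  degrees that contain $\mathbf 0$. For arbitrary relations, we show that the
  degree spectra are the sets of degrees of orbits of effectively closed
  permutation groups. We also determine the spectra that occur at computable
  Scott rank. They are the $\Delta^1_1$ sets that contain $\mathbf 0$ and are
  countable or have a hyperarithmetic perfect subset. These results rest on
  the theorem that every computable structure has a computably categorical
  extension with the same automorphisms. That theorem also gives a computably
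  categorical structure of Scott rank $\ock$, and a characterization of all
  categoricity spectra and all degrees of categoricity above $\mathbf 0''$.
\end{abstract}
\maketitle

Whether a relation on a structure is decidable often depends on how the
structure is presented. The successor relation is computable in the usual copy
of $(\omega,<)$, yet every c.e.\ degree is its degree in some computable copy.
Ash and Nerode~\cite{AN81} began the systematic study of this phenomenon for
\emph{invariant} relations, those preserved by all automorphisms.
Harizanov~\cite{Har87} introduced the following way of measuring it.

\begin{definition}
  Let $R$ be a relation on a computable structure $\A$. The \emph{degree
  spectrum of $R$ on $\A$} is
  \[ \DgSp_\A(R)=\{\deg(f(R)) : \B \text{ is computable and } f:\A\cong\B\}.\]
\end{definition}

The basic problem about this notion is to say which sets of degrees are degree
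spectra. Even for sets with two elements, progress has come one priority
construction at a time. Building on Goncharov's structures of finite computable
dimension~\cite{Gon80}, Harizanov~\cite{Har93} realized
$\{\mathbf 0,\mathbf d\}$ for some nonzero $\Delta^0_2$ degree $\mathbf d$.
Goncharov and Khoussainov~\cite{GK97} and Khoussainov and Shore~\cite{KS98}
obtained finite spectra consisting of c.e.\ degrees.
Hirschfeldt~\cite{Hir00,Hir01} realized $\{\mathbf 0,\mathbf d\}$ for every
$\omega$-c.e.\ degree $\mathbf d$, as well as the degrees of any uniformly c.e.\
family. Hirschfeldt and White~\cite{HW02} realized levels of the
hyperarithmetic hierarchy. In the other direction, as
Harrison-Trainor~\cite{HT18} points out, almost no restrictions on degree
spectra are known.

Our first theorem solves the problem for invariant computable relations, and
shows that the obvious restrictions are the only ones. A set $\D$ of degrees is
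called $\Sigma^1_1$, or $\Delta^1_1$, if
$\{X\subseteq\omega:\deg(X)\in\D\}$ is. These classes are always lightface.

\begin{theorem}\label{thm:invariant}
  A set of Turing degrees is the degree spectrum of an invariant computable
  relation on a computable structure if and only if it is countable, is
  $\Sigma^1_1$, and contains $\mathbf 0$.
\end{theorem}

In particular, $\{\mathbf 0,\mathbf d\}$ is such a spectrum if and only if
$\mathbf d$ is hyperarithmetic.

A relation that is not invariant may have an uncountable spectrum. In
Theorem~\ref{thm:orbits} we characterize all degree spectra in terms of
effectively closed permutation groups. At computable Scott rank there is an
answer that refers only to the set of degrees. Say that $\D$ \emph{has a
hyperarithmetic perfect subset} if there is a hyperarithmetic perfect tree
$P\subseteq 2^{<\omega}$ all of whose paths have degree in $\D$.

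\begin{theorem}\label{thm:hyp}
  The following are equivalent for a set $\D$ of Turing degrees.
  \begin{enumerate}
    \item $\D=\DgSp_\A(R)$ for a computable relation $R$ on a computable
      structure $\A$ such that $\A$ and $(\A,R)$ have computable Scott rank.
    \item $\D$ is $\Delta^1_1$, contains $\mathbf 0$, and is countable or has a
      hyperarithmetic perfect subset.
  \end{enumerate}
\end{theorem}

Thus the hyperimmune-free degrees form a degree spectrum, and so do the minimal
degrees together with $\mathbf 0$.

Our approach comes from the study of degrees of categoricity. A computable
structure is \emph{computably categorical} if it is computably isomorphic to
each of its computable copies. Extending the methods of Downey, Kach, Lempp,
Lewis-Pye, Montalb\'an, and Turetsky~\cite{DKL15}, Turetsky~\cite{Tur20} coded
the paths through a computable tree, modulo $\emptyset''$, into the
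automorphisms of a computably categorical structure. Csima and
Rossegger~\cite{CR24} refined this coding to characterize the strong degrees of
categoricity above $\mathbf 0''$. Their rigid structures also give, implicitly,
the spectra $\{\mathbf 0,\mathbf d\}$ where $\mathbf d\geq\mathbf 0''$ is the
degree of the only path through a computable tree. The automorphism groups in
\cite{Tur20,CR24} are special abelian groups, and their action depends on the
true path of a priority construction. The main theorem of this article is that
both the group and its action can be prescribed in advance.

\begin{theorem}\label{thm:main}
  Let $\A$ be a computable structure. There is a computable, computably
  categorical structure $\S$, in a vocabulary that extends that of $\A$ and
  contains a unary relation $V$, such that
  \begin{enumerate}
    \item the set $V^\S$, with the relations in the vocabulary of $\A$, is a
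      copy of $\A$, identified with $\A$ by a computable isomorphism, and
    \item every $g\in\Aut(\A)$ has exactly one extension
      $\hat g\in\Aut(\S)$.
  \end{enumerate}
  Moreover, $\hat g\leq_T g\oplus\emptyset''$.
\end{theorem}

On a computably categorical structure, a degree spectrum is the set of degrees
in a single orbit of the automorphism group. So Theorem~\ref{thm:main} replaces
the task of controlling all computable copies by the task of finding a group
action. Its proof is the only priority construction that we carry out.

Section~\ref{sec:extensions} contains the proof of Theorem~\ref{thm:main} and
its consequences for permutation groups and Scott rank.
Section~\ref{sec:spectra} treats degree spectra. In Section~\ref{sec:cat} we
extend the characterization of Csima and Rossegger from strong degrees of
categoricity to all degrees of categoricity, and all categoricity spectra,
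above $\mathbf 0''$.

Vocabularies are computable and, apart from added constants, relational. Unless
stated otherwise, universes are infinite computable sets, which we identify
computably with $\omega$. A structure is \emph{hyperarithmetic} if its atomic
diagram is. We refer to~\cite{AK00} for computable structures, and
to~\cite{Sac90} for $\Sigma^1_1$ separation, $\Sigma^1_1$ bounding and
$\Pi^1_1$ selection.

\section{Computably categorical extensions}\label{sec:extensions}
\subsection{Prescribing the automorphisms}
It is convenient to enumerate relations instead of deciding them. A \emph{fact}
is an expression $R(\bar a)$, where $R$ is a relation symbol and $\bar a$ is a
tuple of natural numbers. We identify a set of facts with the structure whose
elements are the numbers occurring in it and in which exactly these facts hold.
A \emph{presentation} is a c.e.\ set of facts. We first prove
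Theorem~\ref{thm:main} for presentations.

\begin{lemma}\label{lem:ce}
  Let $\A$ be a computable structure. There is a presentation $\C$ that
  satisfies \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}, with
  $\hat g\leq_T g\oplus\emptyset''$, and that is computably isomorphic to every
  presentation isomorphic to it.
\end{lemma}

We put a copy of $\A$ at every node of a tree of strategies. Each element has
labels of its own, and these are gradually shared with other elements as its
node is visited. A presentation that copies ours must keep up with the labels,
and in doing so it reveals an isomorphism. This use of labels is taken
from~\cite{DKL15,Tur20}. The new ingredient is a \emph{link} between the copy
at a node and the copy at its parent. If the node is visited infinitely often,
the link identifies the two copies, by a formula that is existential in one
parameter. Otherwise it places no constraint on the automorphisms of the
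parent.

\begin{proof}
  Let $\Lambda=(\omega\cup\{\infty\})^{<\omega}$, and write $\alpha^-$ for the
  parent of a node $\alpha\neq\rt$. For every function
  $k:\Lambda\to\omega\cup\{\omega\}$ we define a structure $\C[k]$. As usual,
  $k(\alpha)=\{i:i<k(\alpha)\}$. The universe of $\C[k]$ is the disjoint union
  of the following sets.
  \begin{itemize}
    \item For $\alpha\in\Lambda$, the set
      $V_\alpha=\{v^\alpha_n:n\in\omega\}$.
    \item For $\alpha\neq\rt$, the link $N_\alpha$. It consists of an element
      $c^\alpha$ and of an element $x^\alpha_p$ for every finite partial
      function $p$ from $k(\alpha)$ to $\omega$ other than
      $\id\restrict k(\alpha)$.
  \end{itemize}
  We say that $x^\alpha_p$ \emph{represents} $p$ and that $c^\alpha$ represents
  $\id\restrict k(\alpha)$. If $k(\alpha)$ is finite, every partial function
  from $k(\alpha)$ to $\omega$ is represented exactly once in $N_\alpha$. If
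  $k(\alpha)=\omega$, the functions represented are the finite partial
  functions and the identity, again once each.

  The \emph{block} of $\alpha$ is
  \[ B_\alpha=V_\alpha\cup\bigcup_{o\in\omega\cup\{\infty\}}N_{\alpha\concat o}.\]
  Note that a link lies in the block of the parent. An \emph{$\alpha$-name} is
  any of the symbols $v^\alpha_n$, $c^{\alpha\concat o}$,
  $x^{\alpha\concat o}_p$, whether or not it is present in $\C[k]$. We code
  these symbols by numbers, independently of $k$. The facts of $\C[k]$ are the
  following.
  \begin{enumerate}
    \item[(F1)] $V_\alpha(z)$, $N_\alpha(z)$ and $B_\alpha(z)$, for $z$ in the
      respective set. We put $V=V_{\rt}$.
    \item[(F2)] $R(v^\alpha_{n_1},\dots,v^\alpha_{n_r})$, whenever
      $\A\models R(n_1,\dots,n_r)$.
    \item[(F3)] $F(x,v^\alpha_i,v^{\alpha^-}_j)$, whenever $x\in N_\alpha$
      represents a function that maps $i$ to $j$.
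    \item[(F4)] $Q_m(x)$, whenever $x\in N_\alpha$ represents a function whose
      domain has size $m$, and $m<k(\alpha)$.
    \item[(F5)] $L_{j,z}(y)$, whenever $j\in\omega$, $z$ is an $\alpha$-name,
      $y\in B_\alpha$, and
      \[ \bigl(y=z\text{ and }j\leq k(\alpha)\bigr)\quad\text{or}\quad
         j+2\leq k(\alpha).\]
  \end{enumerate}
  No $Q_m$ ever holds of $c^\alpha$. Inspecting the list, we see that
  increasing $k$ only adds elements and facts. Also, if $k$ is the pointwise
  supremum of $k_0\leq k_1\leq\cdots$, then $\C[k]=\bigcup_s\C[k_s]$. The
  relations $L_{j,z}$ are the labels. If $k(\alpha)=\omega$ and $z$ is an
  $\alpha$-name, then $L_{j,z}$ holds on all of $B_\alpha$. In contrast,
  \begin{equation}\label{eq:private}
    \begin{gathered}
    \text{if $z\in B_\alpha$, $j\in\omega$ and $k(\alpha)\in\{j,j+1\}$,}\\
    \text{then $z$ is the only element satisfying $L_{j,z}$.}
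    \end{gathered}
  \end{equation}

  \emph{Construction.}
  At stage $s$ we visit one node of each length $\leq s$, starting with $\rt$.
  A visited node $\nu$ runs the strategy below and takes an outcome $o$. If
  $|\nu|<s$, we visit $\nu\concat o$ next. Let $k_s(\alpha)$ be the number of
  stages before $s$ at which $\alpha$ was visited, and let $k=\sup_s k_s$. Put
  $\C_s=\C[k_s]$ and $\C=\C[k]$. The sets $\C_s$ are uniformly computable, so
  $\C$ is a presentation.

  Let $(\M_e)_{e\in\omega}$ be an effective list of all presentations in our
  vocabulary. Let $\M_{e,s}$ be the finite part of $\M_e$ enumerated by stage
  $s$. For a set of facts $\N$, let $\N^\nu$ be its substructure on the elements
  that satisfy $B_\beta$ in $\N$ for some $\beta\supseteq\nu\concat\infty$.
  Observe that $\C_s^\nu$ depends only on the values $k_s(\beta)$ with
  $\beta\supseteq\nu\concat\infty$.

  \emph{Strategy for $\nu$.}
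  Let $e=|\nu|$. The strategy keeps a finite map $h_\nu$, initially empty, and a
  number $t_\nu$, initially $0$. Suppose that it is visited at stage $s$ with
  $t_\nu=t$. It looks for a finite partial injection $h\supseteq h_\nu$ from
  $\C_s^\nu$ to $\M_{e,s}^\nu$, with code less than $s$, such that
  \begin{enumerate}
    \item[(a)] if $z\in\dom(h)\cap B_\beta$, then
      $L_{k_s(\beta),z}(h(z))$ is in $\M_{e,s}$,
    \item[(b)] every fact of $\C_s^\nu$ with code less than $t$ has its
      arguments in $\dom(h)$ and is mapped by $h$ to a fact of $\M_{e,s}$, and
    \item[(c)] every fact of $\M_{e,t}^\nu$ is the image under $h$ of a fact of
      $\C_s^\nu$.
  \end{enumerate}
  If there is such an $h$, the strategy replaces $h_\nu$ by the least one,
  increases $t_\nu$ by one, and takes outcome $\infty$. Otherwise it takes
  outcome $t$.

  \emph{Verification.}
  Call $\alpha$ \emph{true} if $k(\alpha)=\omega$, and \emph{frozen} otherwise.
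  The root is true, and the children of a frozen node are frozen. A true node
  $\nu$ has exactly one true child. This is $\nu\concat\infty$ if $t_\nu$ tends
  to infinity, and $\nu\concat t$ if $t_\nu$ settles at $t$. So the true nodes
  form a path. Note that $k\leq_T\emptyset''$.

  \begin{claim}\label{cl:lift}
    For every $g\in\Aut(\A)$ there is an automorphism
    $\hat g\leq_T g\oplus\emptyset''$ of $\C$ that acts as $g$ on $V_\alpha$
    for every true $\alpha$.
  \end{claim}
  \begin{proof}
    Let $g_\alpha=g$ if $\alpha$ is true, and $g_\alpha=\id$ if $\alpha$ is
    frozen. Put $\hat g(v^\alpha_n)=v^\alpha_{g_\alpha(n)}$. If $x\in N_\alpha$
    represents $p$, let $\hat g(x)$ be the element of $N_\alpha$ that
    represents
    \[ g_{\alpha^-}\circ p\circ g_\alpha^{-1}.\]
    This defines a permutation of $N_\alpha$. Indeed, if $\alpha$ is true, then
    so is $\alpha^-$, and conjugation by $g$ permutes the finite partial
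    functions and fixes the identity. If $\alpha$ is frozen, the operation is
    $p\mapsto g_{\alpha^-}\circ p$, which permutes the partial functions from
    $k(\alpha)$ to $\omega$.

    By its definition, $\hat g$ preserves the relations in (F1)--(F4) and their
    complements. It is the identity on the block of every frozen node, and each
    label of a true node holds on the whole block. So it also preserves the
    relations in (F5). Finally, $\hat g$ is computable from $g$ and $k$.
  \end{proof}

  \begin{claim}\label{cl:unique}
    Let $\alpha$ be true, and let $u$ be an automorphism of the substructure of
    $\C$ on $\bigcup_{\beta\supseteq\alpha}B_\beta$. If $u$ fixes $V_\alpha$
    pointwise, then $u$ is the identity.
  \end{claim}
  \begin{proof}
    By~\eqref{eq:private}, $u$ fixes $V_\beta$ pointwise for frozen
    $\beta\supseteq\alpha$. If $\beta\supsetneq\alpha$ is true, then $u$ fixes
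    $c^\beta$, the only element of $N_\beta$ that satisfies no $Q_m$. The
    relation $F(c^\beta,\cdot,\cdot)$ is a bijection between $V_\beta$ and
    $V_{\beta^-}$. So, by induction, $u$ fixes $V_\beta$ pointwise for all
    $\beta\supseteq\alpha$. An element of a link is determined by the function
    that it represents, so $u$ fixes the links as well.
  \end{proof}

  Claim~\ref{cl:lift} and the case $\alpha=\rt$ of Claim~\ref{cl:unique} give
  the assertions about automorphisms. Now suppose that $\M_e\cong\C$, and let
  $\nu$ be the true node of length $e$.

  \begin{claim}\label{cl:infinite}
    The node $\nu\concat\infty$ is true.
  \end{claim}
  \begin{proof}
    Suppose not, and consider the final values $t$ of $t_\nu$ and $h^*$ of
    $h_\nu$. Fix $f:\C\cong\M_e$. We first show that $h^*\subseteq f$. This is
    trivial if $t=0$. Otherwise, let $s_0$ be the last stage at which $\nu$
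    takes outcome $\infty$. No $\beta\supseteq\nu\concat\infty$ is visited
    after $s_0$, so $k(\beta)$ is $k_{s_0}(\beta)$ or $k_{s_0}(\beta)+1$. If
    $z\in\dom(h^*)\cap B_\beta$, then $h^*(z)$ satisfies
    $L_{k_{s_0}(\beta),z}$ by (a). By~\eqref{eq:private}, $h^*(z)=f(z)$.

    For all large $s$, the functions $k_s$ and $k$ agree on all
    $\beta\supseteq\nu\concat\infty$, and so $\C_s^\nu=\C^\nu$. Take a finite
    subset of $\C^\nu$ that contains $\dom(h^*)$, the arguments of the facts of
    $\C^\nu$ with code less than $t$, and the $f$-preimages of the elements of
    $\M_{e,t}^\nu$. The restriction of $f$ to this set extends $h^*$ and
    satisfies (a)--(c) at all large stages. So $\nu$ takes outcome $\infty$
    once more, a contradiction.
  \end{proof}

  \begin{claim}
    There is a computable isomorphism from $\C$ to $\M_e$.
  \end{claim}
  \begin{proof}
    Let $h$ be the union of all values of $h_\nu$. By Claim~\ref{cl:infinite},
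    $t_\nu$ tends to infinity. So, by (b) and (c), $h$ is a computable
    isomorphism from $\C^\nu$ onto $\M_e^\nu$. Fix $f_0:\C\cong\M_e$. Then
    $f_0^{-1}\circ h$ is an automorphism of $\C^\nu$, and it acts on
    $V_{\nu\concat\infty}$ as some $g\in\Aut(\A)$. Put $f=f_0\circ\hat g$.
    The automorphism $f^{-1}\circ h$ of $\C^\nu$ fixes $V_{\nu\concat\infty}$
    pointwise, so $h\subseteq f$ by Claim~\ref{cl:unique}. We show that the
    isomorphism $f$ is computable on the remaining blocks too.

    First let $\beta$ be incomparable with $\nu\concat\infty$. Then $\beta$
    extends a frozen node $\gamma\concat o$ with $\gamma\subseteq\nu$. We can
    compute a stage after which $\gamma\concat o$ is never visited. If the true
    child of $\gamma$ is $\gamma\concat\infty$, we wait until $t_\gamma>o$.
    Otherwise we take a stage by which $t_\gamma$ has settled. As there are
    finitely many $\gamma\subseteq\nu$, this uses only a finite amount of
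    information. Hence $k(\beta)$ is computable uniformly in such $\beta$. For
    $z\in B_\beta$, we find $f(z)$ by searching for the unique element of
    $\M_e$ that satisfies $L_{k(\beta),z}$.

    This leaves the finitely many blocks $B_\gamma$ with $\gamma\subseteq\nu$.
    We treat them in order of decreasing length. Let $\alpha$ be the true child
    of $\gamma$, so that $f$ is already known to be computable on $V_\alpha$.
    Take $f(c^\alpha)$ as a parameter. Then $f(v^\gamma_i)$ is the unique $y$
    such that $F(f(c^\alpha),f(v^\alpha_i),y)$ is in $\M_e$. So $f$ is
    computable on $V_\gamma$.

    Finally, let $\beta$ be a child of $\gamma$, and let $x\in N_\beta$ with
    $x\neq c^\alpha$. We know $k(\beta)$, so we know the finite function $p$
    represented by $x$. Let $m=|\dom(p)|$. Then $x$ is the only element of
    $N_\beta$ that satisfies $F(x,v^\beta_i,v^\gamma_{p(i)})$ for all
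    $i\in\dom(p)$ and, in case $m<k(\beta)$, also $Q_m(x)$. (If $m=k(\beta)$,
    no proper extension of $p$ is represented.) Since we can compute $f$ on
    $V_\beta$ and $V_\gamma$, we find $f(x)$ by a search in $\M_e$.
  \end{proof}
  This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\C$ be the presentation built above. The elements of $\S$ are those of
  $\C$, together with a new element $w_\varphi$ for each fact $\varphi$ of
  $\C$. We keep the relations in (F1) and (F2) and drop the others. For every
  relation symbol $R$ of $\C$ we add a relation $R^*$, where $R^*(\bar a,w)$
  holds if and only if $w=w_{R(\bar a)}$. The universe is an infinite c.e.\
  set on which these relations are uniformly decidable. Pulling back along a
  computable bijection makes $\S$ a computable structure.

  The elements of $\C$ are those that satisfy some $B_\alpha$, and $R$ is
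  defined by $\exists w\,R^*(\bar a,w)$. So automorphisms of $\S$ restrict to
  automorphisms of $\C$. Conversely, an automorphism of $\C$ has a unique
  extension to $\S$, which it computes.

  Let $\B$ be a computable copy of $\S$. The facts $R(\bar a)$ with
  $\B\models\exists w\,R^*(\bar a,w)$ form a presentation isomorphic to $\C$.
  Let $f$ be a computable isomorphism from $\C$ onto it. Sending
  $w_{R(\bar a)}$ to the unique $w$ with $\B\models R^*(f(\bar a),w)$ extends
  $f$ to a computable isomorphism $\S\cong\B$.
\end{proof}

\subsection{Permutation groups and Scott rank}
We will apply Theorem~\ref{thm:main} to groups that are given by
hyperarithmetic structures. For this we use the pairs of structures theorem of
Ash and Knight for well-orders, in its uniformly relativized form.

\begin{lemma}[{\cite{AK90}, see also~\cite[Chapters 15 and 18]{AK00}}]
  \label{lem:pairs}
  For every $\Delta^1_1$ set $E\subseteq 2^\omega$ there are a computable
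  ordinal $\xi$ and a Turing functional $\Phi$ such that, for all $X$, $\Phi^X$
  is a linear order on $\omega$, of type $\omega^\xi$ if $X\in E$ and of type
  $\omega^\xi\cdot 2$ if $X\notin E$. Likewise, for every $\Delta^1_1$ set
  $E\subseteq\omega$ there is a uniformly computable sequence of such orders.
\end{lemma}

\begin{definition}
  A group $G\leq\Sym(\omega)$ is \emph{effectively closed} if it consists of
  the permutations that are paths through some computable tree
  $T\subseteq\omega^{<\omega}$. A computable structure $\S$ \emph{realizes} $G$
  if it has a computable invariant subset, computably identified with $\omega$,
  such that restriction to this subset is an isomorphism from $\Aut(\S)$ onto
  $G$.
\end{definition}

The automorphism group of a computable structure is effectively closed.
Greenberg, Melnikov, Nies, and Turetsky~\cite{GMNT18} showed that an
effectively closed group need not be equal to such an automorphism group.
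Nevertheless, it can always be realized.

\begin{corollary}\label{cor:groups}
  Suppose that $G\leq\Sym(\omega)$ is the automorphism group of a
  hyperarithmetic structure, or that $G$ is effectively closed. Then $G$ is
  realized by a computably categorical structure.
\end{corollary}
\begin{proof}
  Let $G=\Aut(\A)$ with $\A$ hyperarithmetic. We code the diagram of $\A$ by
  pairs of structures, as in~\cite{GHK05}. Lemma~\ref{lem:pairs} gives
  uniformly computable orders $\Lin_{R,\bar a}$, of type $\omega^\xi$ if
  $\A\models R(\bar a)$ and of type $\omega^\xi\cdot2$ otherwise. Let $\A'$ be
  the disjoint union of $\omega$ and these orders, with a predicate for
  $\omega$ and relations $R'(\bar a,y)$ saying that $y\in\Lin_{R,\bar a}$.
  Since well-orders are rigid, $\A'$ realizes $G$. Now apply
  Theorem~\ref{thm:main} to $\A'$.

  Let $G$ be effectively closed, with tree $T$. We reduce to the first case by
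  the usual invariant separation argument. The group $G$ acts on
  $\omega^{<\omega}$ coordinatewise. The set
  $E=\{g\restrict n: g\in G,\ n\in\omega\}$ is $\Sigma^1_1$ and invariant. It
  is contained in the invariant $\Pi^1_1$ set
  $T^*=\{\sigma: G\sigma\subseteq T\}$. Since $\Sigma^1_1$ separation is
  uniform, there are uniformly $\Delta^1_1$ sets $E_i$ with
  \[ E\subseteq E_0\subseteq T^*\quad\text{and}\quad
     GE_i\subseteq E_{i+1}\subseteq T^*.\]
  Their union $E^*$ is $\Delta^1_1$ and invariant. Let
  $\A=(\omega,(E^*\cap\omega^n)_{n\geq1})$, so that $G\leq\Aut(\A)$. If
  $g\in\Aut(\A)$, then $g\restrict n\in E^*\subseteq T$ for all $n$, because
  $\id\restrict n\in E^*$. Hence $G=\Aut(\A)$.
\end{proof}

The \emph{orbit relation} of a permutation group holds of two finite tuples if
they lie in the same orbit. We use Scott rank as defined in~\cite{Tur20}, and
need only the following facts about a computable structure $\A$. Its Scott rank
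is computable if and only if the orbit relation of $\Aut(\A)$ is
hyperarithmetic~\cite[Proposition 1]{Tur20}. In that case $\A$ has a computable
infinitary Scott sentence~\cite{Nad74}. Its Scott rank is at most $\ock$ if and
only if the orbit of each tuple is hyperarithmetic~\cite{GHKS04}.

\begin{lemma}\label{lem:rank}
  Let $\S$ realize a closed group $G\leq\Sym(\omega)$. Then $\S$ has computable
  Scott rank if and only if the orbit relation of $G$ is hyperarithmetic. It
  has Scott rank at most $\ock$ if and only if the $G$-orbit of each tuple is
  hyperarithmetic.
\end{lemma}
\begin{proof}
  The orbits of $G$ are orbits of $\Aut(\S)$, which gives both implications
  from left to right.

  Restriction is a continuous isomorphism between Polish groups, hence a
  homeomorphism. So for every tuple $\bar z$ in $\S$ there is a tuple $\bar a$
  in $\omega$ such that every automorphism fixing $\bar a$ fixes $\bar z$. This
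  condition is $\Pi^1_1$, so we can choose $\bar a$ as a hyperarithmetic
  function of $\bar z$. The image of $\bar a$ under an automorphism determines
  the image of $\bar z$. Hence $\bar w$ is outside the orbit of $\bar z$ if and
  only if
  \[ (\forall\bar b\in G\bar a)\,(\exists u\in\Aut(\S))\;
     \bigl(u(\bar a)=\bar b\ \land\ u(\bar z)\neq\bar w\bigr).\]
  This is $\Sigma^1_1$ in $\bar w$ if $G\bar a$ is hyperarithmetic. It is
  $\Sigma^1_1$ in $(\bar z,\bar w)$ if the orbit relation of $G$ is
  hyperarithmetic. As the orbit relation of $\Aut(\S)$ is always $\Sigma^1_1$,
  the other two implications follow.
\end{proof}

Turetsky's computably categorical structure of noncomputable Scott
rank~\cite{Tur20} has rank $\ock+1$. Applying Theorem~\ref{thm:main} and
Lemma~\ref{lem:rank} to a computable structure of Scott rank $\ock$, which
exists by Knight and Millar~\cite{KM10}, we obtain the other possible value.

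\begin{corollary}
  There is a computably categorical structure of Scott rank $\ock$.
\end{corollary}

\section{Characterizing degree spectra of relations}\label{sec:spectra}
\subsection{Degree spectra and orbits}
If $\S$ is computably categorical, every isomorphism from $\S$ to a computable
copy is an automorphism followed by a computable isomorphism. The latter
preserves Turing degrees. So, for every relation $R$ on $\S$,
\begin{equation}\label{eq:orbit}
  \DgSp_\S(R)=\{\deg(g(R)): g\in\Aut(\S)\}.
\end{equation}
If $\S$ realizes $G$ and $R\subseteq\omega$, we may replace $\Aut(\S)$ by $G$
on the right. It turns out that every degree spectrum arises in this way.

\begin{theorem}\label{thm:orbits}
  The following are equivalent for a set $\D$ of Turing degrees.
  \begin{enumerate}
    \item $\D$ is the degree spectrum of a relation on a computable structure.
    \item $\D$ is the degree spectrum of a unary relation on a computably
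      categorical structure.
    \item $\D=\{\deg(g(X)):g\in G\}$ for some $X\subseteq\omega$ and some
      effectively closed group $G\leq\Sym(\omega)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Corollary~\ref{cor:groups} and~\eqref{eq:orbit} show that (2) and (3) are
  equivalent, and (2) implies (1). So let $\D=\DgSp_\A(R)$ with $R$ of arity
  $r$. Let $(\B_e)_{e\in\omega}$ be a $\emptyset''$-computable list of all
  computable structures on $\omega$ in the vocabulary of $\A$, with $\B_0=\A$.
  Expand each $\B_e$ by a sort for its $r$-tuples and by the graphs of the $r$
  projections. Let $\B$ be the disjoint union of these expansions, with the
  equivalence relation whose classes are the summands. This is a
  hyperarithmetic structure.

  Let $X$ be $R$, viewed as a subset of the sort of tuples in summand $0$. The
  images of $X$ under $\Aut(\B)$ are exactly the sets $f(R)$ in summand $e$,
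  where $e\in\omega$ and $f:\A\cong\B_e$. Indeed, for $e\neq0$ we can exchange
  the two summands by $f$ and $f^{-1}$. So these images have exactly the
  degrees in $\D$, and (2) follows from Corollary~\ref{cor:groups}
  and~\eqref{eq:orbit}.
\end{proof}

\subsection{Countable spectra}
We use two consequences of the work of Harrison~\cite{Hrs68}. First, the members
of a countable $\Sigma^1_1$ subset of $2^\omega$ are all computable from one
hyperarithmetic set. This is the effective perfect set theorem together with
$\Sigma^1_1$ bounding, see~\cite[Chapter III]{Sac90}. Second, for every
$\Sigma^1_1$ set $I\subseteq\omega$ there are uniformly computable linear
orders $\Lin_n$ such that $\Lin_n$ has type $\ock(1+\eta)$ if $n\in I$, and is
a well-order if $n\notin I$. Here $\eta$ is the order type of the rationals. To
get $\Lin_n$, take a computable tree that has a path if and only if $n\in I$.
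Form its product with a computable tree that has paths but no hyperarithmetic
ones, and multiply the Kleene--Brouwer order of the product by $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
  Let $R$ be a computable relation on a computable structure $\A$. Its spectrum
  contains $\mathbf 0$. It is $\Sigma^1_1$, since $\deg(X)$ belongs to it if and
  only if there are a computable $\B$ and an isomorphism $f:\A\cong\B$ with
  $f(R)\equiv_T X$. If $R$ is invariant, then $f(R)$ depends only on $\B$, so
  the spectrum is countable.

  Conversely, let $\D$ be countable and $\Sigma^1_1$ with $\mathbf 0\in\D$. Fix
  a hyperarithmetic set $H$ that computes every set with degree in $\D$. Let
  $(Y_n)_{n\in\omega}$ be an $H''$-computable list of all $H$-computable sets,
  with $Y_0=\emptyset$. Put $X_n=Y_n\oplus(\omega\setminus Y_n)$, which is
  infinite and coinfinite. The set
  \[ I=\{n:\deg(X_n)\in\D\}\]
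  is $\Sigma^1_1$ and contains $0$, and $\D=\{\deg(X_n):n\in I\}$. Take orders
  $\Lin_n$ for $I$ as above.

  Let $\A$ have an equivalence relation whose $n$th class is the disjoint union
  of $\{n\}\times\omega$ and $\Lin_n$. Its other relations are the union of the
  orders, a predicate for $\omega\times\omega$, and a predicate for
  $\bigcup_n\{n\}\times X_n$. Then $\A$ is hyperarithmetic. Class $n$ is
  isomorphic to class $0$ if and only if $\Lin_n\cong\Lin_0$, that is, if and
  only if $n\in I$. So the images of the computable set $R=\{0\}\times X_0$
  under $\Aut(\A)$ are exactly the sets $\{n\}\times X_n$ with $n\in I$.

  Let $\S$ be a computably categorical structure realizing $\Aut(\A)$.
  By~\eqref{eq:orbit}, $\DgSp_\S(R)=\D$. Naming the element $(0,0)$ by a
  constant makes $R$ invariant and does not change its spectrum.
\end{proof}

The proof shows that the countable spectra of arbitrary computable relations
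are the same sets. When the degrees can be listed hyperarithmetically, a cyclic
group suffices.

\begin{lemma}\label{lem:cyclic}
  Let $J$ be $\mathbb Z$ or $\mathbb Z/n\mathbb Z$, and let $(X_i)_{i\in J}$ be
  a hyperarithmetic sequence of infinite, coinfinite sets. There is a
  hyperarithmetic permutation $\pi$ of $J\times\omega$ that maps
  $\{i\}\times\omega$ onto $\{i+1\}\times\omega$ and $\{i\}\times X_i$ onto
  $\{i+1\}\times X_{i+1}$, and such that $\langle\pi\rangle\cong J$ is realized
  by a computably categorical structure of computable Scott rank.
\end{lemma}
\begin{proof}
  Let $\pi$ map the copies of $X_i$ and of its complement onto those of
  $X_{i+1}$ and of its complement, in increasing order. Every $\pi$-orbit meets
  every column $\{i\}\times\omega$ exactly once. Consider the hyperarithmetic
  structure on $J\times\omega$ given by the graph of $\pi$, the partition into
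  columns, and a predicate for the $\pi$-orbit of each $(0,m)$. An automorphism
  acts on each $\pi$-orbit as a power of $\pi$, and the partition forces these
  powers to agree. So the automorphism group is $\langle\pi\rangle$. Its orbit
  relation is c.e.\ in $\pi$. Apply Corollary~\ref{cor:groups} and
  Lemma~\ref{lem:rank}.
\end{proof}

Recall that the \emph{computable dimension} of a structure counts its
computable copies up to computable isomorphism.

\begin{corollary}
  Let $\mathbf d_0,\dots,\mathbf d_{n-1}$ be distinct hyperarithmetic degrees,
  with $n\geq1$. Then $\{\mathbf d_0,\dots,\mathbf d_{n-1}\}$ is the degree
  spectrum of a unary relation on a rigid structure of computable dimension
  $n$.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:cyclic} to $\mathbb Z/n\mathbb Z$ and sets
  $X_i\in\mathbf d_i$ to get $\pi$ and $\S$. Let $a=(0,0)$. Then $(\S,a)$ is
  rigid, and $\{0\}\times X_0$ has the required spectrum. Every computable copy
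  of $(\S,a)$ is computably isomorphic to some $(\S,\pi^i(a))$. The only
  isomorphism from $(\S,\pi^i(a))$ to $(\S,\pi^j(a))$ maps $\{i\}\times X_i$
  onto $\{j\}\times X_j$, so it is not computable if $i\neq j$.
\end{proof}

\subsection{Uncountable spectra}
An orbit is homogeneous, while an arbitrary $\Delta^1_1$ set has no reason to
be. To get around this, we place the given set inside the isomorphism class of
a well-order. We then change coordinates so that all other points of that class
have the degree of a path through the perfect tree. The idea of absorbing a
Borel set into a homogeneous one was suggested by Steel's work on
homeomorphisms between Borel sets~\cite{Ste80}, although we do not use his
results.

\begin{lemma}\label{lem:perfect}
  Let $\D$ be a $\Delta^1_1$ set of degrees with a hyperarithmetic perfect
  subset, and let $\mathbf d\in\D$. There are a computably categorical
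  structure $\S$ of computable Scott rank and a unary relation $R$ of degree
  $\mathbf d$ such that $(\S,R)$ is rigid and $\DgSp_\S(R)=\D$.
\end{lemma}
\begin{proof}
  Let $\Y$ be the space of binary relations on $\omega$, computably identified
  with $2^\omega$, with the natural action of $\Sym(\omega)$. Apply
  Lemma~\ref{lem:pairs} to $\{X:\deg(X)\in\D\}$ to get $\xi$ and $\Phi$. By
  exchanging the elements $2n$ and $2n+1$ where necessary, we may assume that
  $2n$ precedes $2n+1$ in $\Phi^X$ if and only if $n\in X$. Then
  $\Phi^X\equiv_T X$. Let
  \[ K=\{\Phi^X:X\in2^\omega\}\quad\text{and}\quad
     O=\{y\in\Y: y\text{ is an order of type }\omega^\xi\}.\]
  The set $O$ is a single orbit, and the degrees of the members of $K\cap O$
  are exactly those in $\D$. Since $\Phi$ is total, $K$ is compact and the tree
  of initial segments of its members is computable.

  \emph{Changing coordinates.}
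  Let $P$ be a hyperarithmetic perfect tree whose paths have degree in $\D$.
  Let $\rho$ be the natural homeomorphism from $2^\omega$ onto the set of these
  paths. Define $h:\Y\to3^\omega$ by
  \[ h(y)=\begin{cases}
       y & \text{if } y\in K,\\
       (y\restrict n)\concat 2\concat\rho(y)
         & \text{if $n$ is least such that $y\restrict n$ has no extension in $K$.}
     \end{cases}\]
  This map is injective. It is computed by a total functional with oracle $P$,
  because $h(y)(m)=y(m)$ unless the second case applies with $n\leq m$. In
  particular, $h$ is continuous. If $y\notin K$, then $h(y)\equiv_T\rho(y)$ has
  degree in $\D$. Therefore
  \begin{equation}\label{eq:h}
    \{\deg(h(y)):y\in O\}=\D.
  \end{equation}

  \emph{The action on clopen sets.}
  Let $(U_n)_{n\in\omega}$ be a computable list of the clopen subsets of
  $3^\omega$ in which each occurs infinitely often. Put $C_n=h^{-1}(U_n)$.
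  Every clopen $C\subseteq\Y$ occurs infinitely often among the $C_n$, since
  the disjoint compact sets $h(C)$ and $h(\Y\setminus C)$ are separated by a
  clopen set. By compactness, $P$ computes a finite description of $C_n$ from
  $n$. Let $j_n=|\{m<n:C_m=C_n\}|$. Then $n\mapsto(C_n,j_n)$ is a
  $P$-computable bijection from $\omega$ onto the set of pairs $(C,j)$ with $C$
  clopen and $j\in\omega$.

  For $\pi\in\Sym(\omega)$, let $\pi*n$ be the number that corresponds to
  $(\pi C_n,j_n)$. This is an action of $\Sym(\omega)$ on $\omega$. Membership
  in $C_n$ depends only on the restriction of a relation to some finite set
  $\{0,\dots,r_n-1\}$, and $P$ computes such an $r_n$. So $\pi*n$ depends only
  on $n$ and $\pi\restrict r_n$, and $P$ computes it from these data. For
  $y\in\Y$ put
  \[ R_y=\{n:y\in C_n\}=\{n:h(y)\in U_n\}.\]
  The first description shows that $\pi*R_y=R_{\pi y}$ and that $y\mapsto R_y$
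  is injective. The second shows that $R_y\equiv_T h(y)$, with no use of the
  oracle $P$.

  \emph{The structure.}
  Let $\A$ consist of two copies $W_0$ and $W_1$ of $\omega$, each named by a
  predicate, with the relations
  \[ F_{n,r}=\{(\pi(0),\dots,\pi(r-1),\pi*n):\pi\in\Sym(\omega)\}
     \subseteq W_0^r\times W_1\qquad(n,r\in\omega).\]
  These are uniformly c.e.\ in $P$, so $\A$ is hyperarithmetic. Each
  $\pi\in\Sym(\omega)$ gives an automorphism of $\A$, acting naturally on $W_0$
  and by $*$ on $W_1$. There are no others. Indeed, an automorphism that fixes
  $W_0$ pointwise fixes each $n\in W_1$, since $n$ is the only $m$ with
  $F_{n,r_n}(0,\dots,r_n-1,m)$. It follows that the orbit relation of
  $\Aut(\A)$ is c.e.\ in $P$.

  By Corollary~\ref{cor:groups} and Lemma~\ref{lem:rank}, $\Aut(\A)$ is realized
  by a computably categorical structure $\S$ of computable Scott rank. Choose
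  $y\in K\cap O$ of degree $\mathbf d$, and let $R=R_y\subseteq W_1$. Then $R$
  has degree $\mathbf d$, and its images under automorphisms are the sets
  $R_{y'}$ with $y'\in O$. By~\eqref{eq:orbit} and~\eqref{eq:h},
  $\DgSp_\S(R)=\D$. If $\pi*R=R$, then $\pi$ is an automorphism of the
  well-order $y$ and hence trivial. So $(\S,R)$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
  Assume (2). A rigid computable structure has computable Scott rank, as its
  orbit relation is equality. So if $\D$ has a hyperarithmetic perfect subset,
  (1) follows from Lemma~\ref{lem:perfect} with $\mathbf d=\mathbf 0$. If $\D$
  is countable, take $X_n$ and $I$ from the proof of
  Theorem~\ref{thm:invariant}. Now $I$ is $\Delta^1_1$. Redefine $X_i$ to be
  $X_0$ for all $i\in\mathbb Z\setminus I$, and apply Lemma~\ref{lem:cyclic}
  with $J=\mathbb Z$ to get $\S$. The computable relation $R=\{0\}\times X_0$
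  has spectrum $\D$ on $\S$, and $(\S,R)$ is rigid.

  Assume (1). Clearly $\mathbf 0\in\D$. Since $(\A,R)$ has a computable
  infinitary Scott sentence, the set of its copies is $\Delta^1_1$. Now
  $\deg(X)\in\D$ if and only if $(\B,Y)\cong(\A,R)$ for some computable $\B$
  and some $Y\equiv_T X$. Both quantifiers can be replaced by quantifiers over
  indices, so $\D$ is $\Delta^1_1$.

  Suppose that $\D$ is uncountable. As there are only countably many computable
  copies, $R$ has uncountably many images under $\Aut(\A)$. Let $E$ be the set
  of finite maps that extend to automorphisms of $\A$. It is hyperarithmetic,
  because $\A$ has computable Scott rank. Every $\sigma\in E$ extends to two
  automorphisms under which $R$ has different images. For otherwise the
  pointwise stabilizer of $\dom(\sigma)$ would preserve $R$, and $g(R)$ would
  depend only on $g\restrict\dom(\sigma)$. So $\sigma$ has extensions
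  $\sigma_0,\sigma_1\in E$ such that, for some tuple $\bar b$ in the range of
  both,
  \[ \sigma_0^{-1}(\bar b)\in R\quad\text{and}\quad
     \sigma_1^{-1}(\bar b)\notin R.\]
  Iterate this splitting computably in $E$, putting $n$ into all domains and
  ranges at step $n$. We obtain automorphisms $g_Z$ for $Z\in2^\omega$ such
  that $Z\mapsto g_Z(R)$ is injective and is computed by a total functional
  with oracle $E$. The range of this map is a perfect set with an
  $E$-computable tree of initial segments, and all of its members have degree
  in $\D$.
\end{proof}

Each class in the next corollary is $\Delta^1_1$ and has a hyperarithmetic
perfect subset. For cones this is clear. For the other classes, the usual
constructions of continuum many such degrees produce arithmetical perfect
trees.

\begin{corollary}
  Each of the following classes, together with $\mathbf 0$, is the degree
  spectrum of a computable unary relation on a computably categorical
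  structure: the minimal degrees, the hyperimmune-free degrees, the $1$-generic
  degrees, the Martin-L\"of random degrees, and any nonempty finite union of
  cones with hyperarithmetic bases.
\end{corollary}

An uncountable $\Delta^1_1$ set of degrees need not have a hyperarithmetic
perfect subset. If such a set contains $\mathbf 0$ and is a degree spectrum,
then by Theorem~\ref{thm:hyp} this requires noncomputable Scott rank. We do not
know whether the criterion of Theorem~\ref{thm:orbits} is always met.

\begin{question}
  Is there a $\Delta^1_1$ set of degrees that contains $\mathbf 0$ and is not
  the degree spectrum of a relation on a computable structure?
\end{question}

\section{Categoricity spectra above $\mathbf 0''$}\label{sec:cat}
The \emph{categoricity spectrum} of a computable structure is the set of degrees
that compute an isomorphism from it to each of its computable copies. A least
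element of this set is the \emph{degree of categoricity} of the
structure~\cite{FKM10}. Csima and Rossegger~\cite{CR24} showed that if all
paths through a computable tree compute $\emptyset''$, and there is a path,
then the degrees computing a path form a categoricity spectrum. Allowing a
sequence of trees gives a characterization. For uniformly computable trees
$T_n\subseteq\omega^{<\omega}$, let
\[ \D\bigl((T_n)_{n\in\omega}\bigr)=\{\mathbf x:\mathbf x\text{ computes a path
through every $T_n$ that has a path}\}.\]

\begin{theorem}\label{thm:cat}
  Let $\D$ be a set of degrees, all of which are $\geq\mathbf 0''$. Then $\D$
  is a categoricity spectrum if and only if $\D=\D((T_n)_{n\in\omega})$ for some
  uniformly computable sequence of trees. In particular, a degree
  $\mathbf d\geq\mathbf 0''$ is a degree of categoricity if and only if it is
  the least element of a set of the form $\D((T_n)_{n\in\omega})$.
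\end{theorem}
\begin{proof}
  Given a computable structure $\A$, let the paths through $T_n$ code the
  halting times of the $n$th program for an atomic diagram, an isomorphism from
  $\A$ to the resulting structure, and its inverse. If the program is total,
  its halting times are computable. So the categoricity spectrum of $\A$ is
  $\D((T_n)_{n\in\omega})$.

  For the converse we use the coding of trees in~\cite{Tur20}, which extends
  work of Franklin and Turetsky~\cite{FT19}. Let
  $T=\{\rt\}\cup\{n\concat\sigma:\sigma\in T_n\}$. The elements of $\A$ are the
  pairs $(Y,\sigma)$, where $\sigma\in T$ and $Y$ is a finite subset of
  $\{i:\sigma\concat i\in T\}$. For each $\sigma$ there is a predicate for the
  pairs with second coordinate $\sigma$. For each $i$ there is a binary relation
  that joins $(Y,\sigma)$ to $(Y\triangle\{i\},\sigma)$ whenever
  $\sigma\concat i\in T$. One more binary relation joins $(Y,\sigma)$ to
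  $(Z,\sigma\concat i)$ exactly when
  \[ i\in Y\iff |Z|\text{ is odd}.\]
  A permutation preserves the first two kinds of relations if and only if it
  has the form $(Y,\sigma)\mapsto(Y\triangle H_\sigma,\sigma)$, with each
  $(H_\sigma,\sigma)$ in $\A$. It is then an automorphism if and only if
  \[ i\in H_\sigma\iff|H_{\sigma\concat i}|\text{ is odd}\qquad
     \text{for all }\sigma\concat i\in T.\]
  In particular, $i\in H_\sigma$ implies $H_{\sigma\concat i}\neq\emptyset$. So
  an automorphism computes a path through $T_n$ for every $n\in H_{\rt}$.
  Conversely, let $Y$ be finite and let $f_n$ be a path through $T_n$ for each
  $n\in Y$. Put $H_{\rt}=Y$, put $H_{n\concat(f_n\restrict j)}=\{f_n(j)\}$ for
  $n\in Y$ and $j\in\omega$, and let all other $H_\sigma$ be empty. This gives
  an automorphism that is computable from the finitely many paths $f_n$.

  Let $\S$ be the extension of $\A$ given by Theorem~\ref{thm:main}, and write
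  $a_Y=(Y,\rt)$. Up to computable isomorphism, the computable copies of
  $(\S,a_\emptyset)$ are the structures $(\S,a_Y)$, where $Y$ is a finite set
  of indices of trees that have paths. An isomorphism from $(\S,a_\emptyset)$
  to $(\S,a_{\{n\}})$ computes a path through $T_n$. So the categoricity
  spectrum of $(\S,a_\emptyset)$ is contained in $\D$. On the other hand, for
  every such $Y$, a degree $\mathbf x\in\D$ computes some $g\in\Aut(\A)$ with
  $g(a_\emptyset)=a_Y$. Since $\mathbf x\geq\mathbf 0''$, it also computes
  $\hat g$. Hence the categoricity spectrum is $\D$.
\end{proof}

The same coding shows that $\emptyset''$ cannot be replaced by $\emptyset'$ in
Theorem~\ref{thm:main}. Let $T_0$ have a $\Delta^0_2$ path but no computable
path, and let the other trees be empty. Then $(\S,a_\emptyset)$ has computable
dimension $2$. If we had $\hat g\leq_T g\oplus\emptyset'$, its two copies would
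be $\Delta^0_2$ isomorphic. But Goncharov~\cite{Gon82} proved that a structure
has infinite computable dimension whenever two of its computable copies are
$\Delta^0_2$ isomorphic and not computably isomorphic.

\end{document}
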